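\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\caA}{{\mathcal A}}
\newcommand{\sx}{\sigma_{\mathrm{ex}}}
\newcommand{\id}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\large\bf Entropy production and occupation time fluctuations\\
at any distance from equilibrium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}
{\footnotesize\noindent{\bf Abstract:}
Maes and Neto\v{c}n\'y showed that, to leading order around detailed balance,
the rate function for the occupation times of a Markov jump process is one
quarter of the entropy production in excess of its stationary value. We replace
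this asymptotic relation by two inequalities that hold for all rates. Four
times the rate function, divided by the nonadiabatic entropy production, lies
between $2/(1+\sqrt{1+\delta^2/4})$ and $1+\caA^2/4\pi^2$. Here $\delta$
measures the size of the fluctuation and $\caA$ is the largest cycle affinity.
The number of states and the time scales do not enter. The upper constant is
optimal for every $\caA$, and the lower one is asymptotically optimal for both
small and large $\delta$. We also find the largest factor by which a driving of
given affinity can increase the rate function.\par}

\section{Introduction}

The minimum entropy production principle (MinEP) of Prigogine \cite{P} selects
a weakly driven steady state as the least dissipative one. Klein and Meijer
\cite{KM} verified it for Markov models, and Maes and Neto\v{c}n\'y \cite{MN}
traced it back to fluctuation theory. Their theorem concerns the
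Donsker--Varadhan (DV-)functional $I$, which governs the large deviations of
occupation times, and the entropy production rate $\sigma$. Suppose that the
rates of a finite Markov process are within $O(\ep)$ of detailed balance, and
that $\mu$ is within $O(\ep)$ of the stationary distribution $\rho$. Then
\begin{equation}\label{eq:MN}
 I(\mu)=\tfrac14\,[\sigma(\mu)-\sigma(\rho)]+o(\ep^2).
\end{equation}
This is a statement about one fixed model as $\ep\to0$. It does not say how
weak the driving must be, how the error depends on the model, or what survives
far from equilibrium.

Later work has given the joint rate function of occupations and currents
\cite{MN2,BFG}, from which $I$ follows by a minimization that is not explicit
in general. For diffusions that representation shows that $4I$ is at least the
nonadiabatic entropy production \cite{MNW,HNE,RS}. For jump processes, $I$ is
at least the DV-functional of the symmetrized process \cite{B}. The closest
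upper bound known to us is that of Kaiser, Jack and Zimmer \cite{KJZ}. Its error
term does not vanish at $\mu=\rho$, and in the regime of \eqref{eq:MN} it is of
order $\ep^2$, like $I$ itself. In another direction, Ohga, Ito and Kolchinsky
\cite{OIK} bounded the asymmetry of cross-correlations by $\caA/2\pi$, where
$\caA$ is the largest cycle affinity; see \cite{KOI} for recent spectral
refinements. Their inequality controls the Hessian of $I$ at $\rho$, hence
infinitesimal fluctuations.

We prove here a nonperturbative form of \eqref{eq:MN}. The right quantity to
compare with $4I$ is $\sigma$ minus its tangent plane at $\rho$, which is the
nonadiabatic, or excess, entropy production. The two smallness assumptions
behind \eqref{eq:MN} then separate. How far $4I$ can lie \emph{above} the excess
is controlled by the driving alone, for fluctuations of any size. How far it
can lie \emph{below} is controlled by the size of the fluctuation alone, for
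any driving. Close to equilibrium this gives \eqref{eq:MN} together with its
third order correction, with an error $O(\ep^4)$.

The upper bound uses three known tools: the decomposition into cycles
\cite{S}, as employed in \cite{OIK}; the parabolic bound of Gingrich, Horowitz,
Perunov and England \cite{GHPE}; and an inequality of Exner, Harrell and Loss
\cite{EHL}. They are joined by an interpolation that turns a cycle of jumps into
a diffusion on a ring with exactly the same excess entropy production. All
three are reproved below.

Section~\ref{sec:setup} fixes the notation, and Section~\ref{sec:ring} treats
the ring. In Section~\ref{sec:DV} we compare $I$ with the Dirichlet form. The
main result, Theorem~\ref{thm:main}, is in Section~\ref{sec:EP}, together with
the proof of its lower bound. The upper bounds are proven in
Section~\ref{sec:upper} and the optimality statements in
Section~\ref{sec:opt}. Section~\ref{sec:concl} returns to the MinEP and
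discusses extensions.

\section{Occupation times and cycle affinities}\label{sec:setup}

Let $(X_t)$ be an irreducible Markov jump process on a finite set $\Omega$,
$|\Omega|\ge2$, with rates $k(x,y)$, generator
$Lu(x)=\sum_yk(x,y)[u(y)-u(x)]$ and stationary distribution $\rho$. The
fractions of the time interval $[0,T]$ spent in the various states satisfy a
large deviation principle with speed $T$ and rate function \cite{DV}
\begin{equation}\label{eq:DV}
 I(\mu)=\sup_{u>0}\,-\Bigl\langle\frac{Lu}{u}\Bigr\rangle_\mu .
\end{equation}
Brackets denote expectations. We write $f=\mu/\rho$, and for $\mu>0$ we measure
the size of the fluctuation by
\[
 \delta=\delta(\mu)=\log\frac{\max f}{\min f}.
\]

A \emph{cycle} $\gamma$ of length $n\ge2$ is a sequence
$x_0,x_1,\dots,x_n=x_0$ with $x_1,\dots,x_n$ distinct and all
$k(x_{i-1},x_i)>0$. Its \emph{affinity} is
\[
 A_\gamma=\sum_{i=1}^n\log\frac{k(x_{i-1},x_i)}{k(x_i,x_{i-1})} .
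\]
Under local detailed balance this is the entropy delivered to the reservoirs in
one turn. It is fixed by temperatures, chemical potentials and forces, and it
is known without knowing $\rho$. We put
\[
 \caA=\max_\gamma A_\gamma\in[0,\infty],
\]
and we let $\ell\le|\Omega|$ be the largest length of a cycle. Detailed balance
means $\caA=0$. One has $\caA<\infty$ exactly when every allowed transition
can be reversed; upper bounds involving $\caA$ are meant for that case.

\section{Diffusion on a ring}\label{sec:ring}

Our reference case is the diffusion with generator $u''+u'$ on a circle of
length $A$. Its affinity is $A$ and its stationary distribution is uniform. For
a density $f$ one has \cite{MNW,HNE}
\[
 4I=\min_{c\in\mathbb R}\frac1A\int\frac{(f-f'-c)^2}{f},
\]
while the relative entropy decreases at the rate $\frac1A\int f'^2/f$. These two
formulas serve only as motivation. What we use is the following comparison of
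the integrals. Its first part is the inequality of \cite{EHL}; for the
argument with a phase see also \cite{DELL}.

\begin{proposition}\label{prop:ring}
Let $f>0$ be continuous and piecewise $C^1$ on a circle of length $A$, and let
$c=A/\int f^{-1}$. Then
\begin{align}
 \int\frac{(f-c)^2}{f}&\le\frac{A^2}{4\pi^2}\int\frac{f'^2}{f},
 \label{eq:EHL}\\
 \int\frac{(f-f'-c)^2}{f}&\le\Bigl(1+\frac{A^2}{4\pi^2}\Bigr)\int\frac{f'^2}{f}.
 \label{eq:ring}
\end{align}
\end{proposition}

\begin{proof}
Put $\theta(s)=\pi\int_0^sf^{-1}\big/\int_0^Af^{-1}$ and
$z=\sqrt f\,e^{\iu\theta}$. Since $z(A)=-z(0)$, the Fourier frequencies of $z$
are odd multiples of $\pi/A$. Therefore
\[
 \frac{\pi^2}{A^2}\int f=\frac{\pi^2}{A^2}\int|z|^2\le\int|z'|^2
 =\frac14\int\frac{f'^2}{f}+\frac{\pi^2}{\int f^{-1}} .
\]
As $\int(f-c)^2/f=\int f-A^2/\int f^{-1}$, this is \eqref{eq:EHL}. To get
\eqref{eq:ring}, expand the square; the cross term $\int(f-c)f'/f$ vanishes by
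periodicity.
\end{proof}

\section{Nonperturbative estimates of the DV-functional}\label{sec:DV}

\subsection{Balanced fluxes}
The stationary flux $q(x,y)=\rho(x)k(x,y)$ is nonnegative and \emph{balanced},
meaning that $\sum_yq(x,y)=\sum_yq(y,x)$ for all $x$. For any balanced flux $q$
and any function $f>0$ define
\begin{align*}
 I[q,f]&=\sup_V\sum_{x,y}q(x,y)f(x)\bigl(1-e^{V(y)-V(x)}\bigr),\\
 D[q,f]&=\frac12\sum_{x,y}q(x,y)\bigl(\sqrt{f(x)}-\sqrt{f(y)}\bigr)^2,\\
 \Sigma[q,f]&=\sum_{x,y}q(x,y)f(x)\log\frac{f(x)}{f(y)} .
\end{align*}
All three are homogeneous of degree one in $q$ and in $f$. As functions of $q$,
$D$ and $\Sigma$ are additive and $I$ is subadditive. For the stationary flux
and $f=\mu/\rho$ we have $I[q,f]=I(\mu)$, and we write
$D(\mu)=D[q,f]=-\langle\sqrt fL\sqrt f\rangle_\rho$. This is the DV-functional
of the reversible process with flux $\frac12[q(x,y)+q(y,x)]$.

We need a few standard facts. Balance gives
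$D=\sum q(x,y)[f(x)-\sqrt{f(x)f(y)}]$. Substituting $V=\frac12\log f+\psi$, we
get as in \cite{B,KJZ}
\begin{equation}\label{eq:split}
 I[q,f]=D[q,f]+\sup_\psi\sum_{x,y}q(x,y)\sqrt{f(x)f(y)}\,
 \bigl(1-e^{\psi(y)-\psi(x)}\bigr).
\end{equation}
The choice $\psi=0$ shows $I\ge D$. The inequality
$a\log(a/b)\ge2(a-\sqrt{ab})$ gives
\begin{equation}\label{eq:2D}
 \Sigma[q,f]\ge2D[q,f]\ge0 .
\end{equation}
If $q$ is symmetric, the supremum in \eqref{eq:split} is zero because
$\cosh\ge1$. Together with $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ this yields
\begin{equation}\label{eq:sym}
 I[q,f]=D[q,f]\le\tfrac14\Sigma[q,f]\qquad\text{for symmetric }q .
\end{equation}

\subsection{Comparison with the Dirichlet form}
Bounding each bond in \eqref{eq:split} separately gives the estimate of
\cite[Proposition~2.2]{KJZ},
\[
 I(\mu)\le D(\mu)+\sum_{\{x,y\}}
 \bigl(\sqrt{q(x,y)}-\sqrt{q(y,x)}\bigr)^2\sqrt{f(x)f(y)} .
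\]
Working with whole cycles gives a multiplicative bound.

\begin{theorem}\label{thm:D}
For every distribution $\mu$,
\[
 D(\mu)\le I(\mu)\le
 \min\Bigl\{1+\frac{\caA^2}{4\pi^2},\ \frac1{1-\cos(\pi/\ell)}\Bigr\}\,D(\mu).
\]
The first constant is the best possible in terms of $\caA$, for every value of
$\caA$. The second is the best possible in terms of $\ell$, for every $\ell$.
\end{theorem}

By contraction, the same factor limits what can be gained in the rate function
of any time-averaged observable by breaking detailed balance at fixed $\rho$
and fixed symmetric part. The proof is given in Sections~\ref{sec:upper}
and~\ref{sec:opt}.

\section{Comparison with the entropy production}\label{sec:EP}

\subsection{The excess entropy production}
Let $\caA<\infty$ and $\mu>0$. The entropy production rate is
\[
 \sigma(\mu)=\sum_{x,y}\mu(x)k(x,y)\log\frac{\mu(x)k(x,y)}{\mu(y)k(y,x)} .
\]
In terms of the stationary forces $F(x,y)=\log[q(x,y)/q(y,x)]$ it splits into
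an excess and a housekeeping part \cite{HS,EV},
\begin{equation}\label{eq:HS}
\begin{gathered}
 \sigma(\mu)=\sx(\mu)+\langle h\rangle_\mu,\\
 \sx(\mu)=\Sigma[q,f]=-\langle L\log f\rangle_\mu,\qquad
 h(x)=\sum_yk(x,y)F(x,y).
\end{gathered}
\end{equation}
The excess $\sx$ is the rate of decrease of the relative entropy with respect
to $\rho$, and it is defined also when $\caA=\infty$. Since $q$ is balanced,
\begin{equation}\label{eq:h}
 h(x)=\sum_yk(x,y)\bigl[F(x,y)-1+e^{-F(x,y)}\bigr]\ge0 .
\end{equation}
Moreover $\langle h\rangle_\rho=\sigma(\rho)$, so that
\begin{equation}\label{eq:tangent}
 \sx(\mu)=\sigma(\mu)-\sigma(\rho)
 -\bigl[\langle h\rangle_\mu-\langle h\rangle_\rho\bigr].
\end{equation}
As $\sx$ is minimal at $\rho$, the bracket is the linear part of $\sigma$ at
$\rho$. Any comparison with $I$ in relative terms has to remove it, because $I$
has no linear part. Once that is done we have our main result.

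\begin{theorem}\label{thm:main}
For every irreducible Markov jump process on a finite set and every
distribution $\mu>0$,
\begin{equation}\label{eq:main}
 \frac{2}{1+\sqrt{1+\delta^2/4}}\;\sx(\mu)\ \le\ 4I(\mu)\ \le\
 \Bigl(1+\frac{\caA^2}{4\pi^2}\Bigr)\,\sx(\mu).
\end{equation}
\end{theorem}

The lower bound allows $\caA=\infty$. In that case Theorem~\ref{thm:D} and
\eqref{eq:2D} still give $4I\le2\sx/(1-\cos(\pi/\ell))$. The next statement
says how sharp \eqref{eq:main} is.

\begin{proposition}\label{prop:opt}
\emph{(i)} For every $\caA\in[0,\infty)$, the supremum of $4I(\mu)/\sx(\mu)$
over all processes with largest affinity $\caA$ and all positive $\mu\ne\rho$
equals $1+\caA^2/4\pi^2$.

\emph{(ii)} Let $\Gamma(\delta)$ be the supremum of $\sx(\mu)/4I(\mu)$ over all
processes and all $\mu$ with $\delta(\mu)=\delta>0$. Then
\[
 \frac\delta4\coth\frac\delta4\le\Gamma(\delta)\le\frac{1+\sqrt{1+\delta^2/4}}2,
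 \qquad
 \Gamma(\delta)=1+\frac{\delta^2}{16}+o(\delta^2)\quad(\delta\downarrow0).
\]
In particular the lower constant in \eqref{eq:main} is exact through order
$\delta^2$ as $\delta\downarrow0$, and to leading order as
$\delta\uparrow\infty$.
\end{proposition}

In terms of the total entropy production we obtain the following.

\begin{corollary}\label{cor}
For $\caA<\infty$ and $\mu>0$,
\begin{equation}\label{eq:uniform}
 \bigl|4I(\mu)-[\sigma(\mu)-\sigma(\rho)]\bigr|\le
 \max\Bigl\{\frac{\caA^2}{4\pi^2},\frac{\delta^2}{16}\Bigr\}\sigma(\mu)
 +(e^\delta-1)\,\sigma(\rho).
\end{equation}
Let $k^\ep=k^0+O(\ep)$ have the same allowed transitions as irreducible
detailed balance rates $k^0$, and let $\mu^\ep=\rho^0+O(\ep)$. Then
\begin{equation}\label{eq:eps}
 I^\ep(\mu^\ep)=\tfrac14\bigl[\sigma^\ep(\mu^\ep)-\sigma^\ep(\rho^\ep)\bigr]
 -\tfrac14\bigl[\langle h^\ep\rangle_{\mu^\ep}-\langle h^\ep\rangle_{\rho^\ep}\bigr]
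 +O(\ep^4),
\end{equation}
and the second bracket is $O(\ep^3)$.
\end{corollary}

\begin{proof}
The lower constant in \eqref{eq:main} is at least $1-\delta^2/16$. Hence
\[
 |4I-\sx|\le\max\{\caA^2/4\pi^2,\delta^2/16\}\,\sx .
\]
By \eqref{eq:h} we have $\sx\le\sigma$. Since $|f-1|\le e^\delta-1$, we also have
$|\langle h\rangle_\mu-\langle h\rangle_\rho|\le(e^\delta-1)\sigma(\rho)$. Now
\eqref{eq:tangent} gives \eqref{eq:uniform}.

In the perturbative setting $\rho^\ep=\rho^0+O(\ep)$, because the stationary
distribution is a smooth function of irreducible rates. So $\caA$, $\delta$ and
$F$ are $O(\ep)$, and $h^\ep=O(\ep^2)$ by \eqref{eq:h}. Finally
$\sx=\sum q(x,y)[f(x)\log\frac{f(x)}{f(y)}-f(x)+f(y)]=O(\ep^2)$.
\end{proof}

The remainder $O(\ep^4)$ is attained already for two states, see
\eqref{eq:two}. The case where the perturbation opens new transitions is
discussed in Section~\ref{sec:concl}.

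\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}
Near equilibrium the natural trial function in \eqref{eq:DV} is $\sqrt f$. We
take instead an affine function of $\log f$. The argument applies to any
stationary Markov process for which $\log f$ is bounded and lies in the domain
of the generator.

Let $K=2+\sqrt{4+\delta^2}$. The roots of $v^2-Kv+K$ are
$v_\pm=(K\pm\delta)/2$, because $K^2-\delta^2=4K$. They are positive and differ
by $\delta$. Choose the constant $C>0$ such that $f=Ce^u$ with $u$ taking its
values in $[v_-,v_+]$. By \eqref{eq:DV} and \eqref{eq:HS},
\begin{equation}\label{eq:low}
 I(\mu)-\frac{\sx(\mu)}K\ge-C\,\langle\chi(u)\,Lu\rangle_\rho,
 \qquad\chi(v)=e^v\Bigl(\frac1v-\frac1K\Bigr).
\end{equation}
On $[v_-,v_+]$ we have
\[
 \chi'(v)=-\frac{e^v}{Kv^2}\,(v^2-Kv+K)\ge0,
\]
so a primitive $\Phi$ of $\chi$ is convex there. Write $u_t=u(X_t)$. Convexity
and stationarity give
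\[
 \langle\chi(u_0)\,(u_t-u_0)\rangle_\rho\le
 \langle\Phi(u_t)-\Phi(u_0)\rangle_\rho=0 .
\]
Dividing by $t$ and letting $t\downarrow0$ we find
$\langle\chi(u)Lu\rangle_\rho\le0$. Thus \eqref{eq:low} yields $\sx\le KI$,
which is the claim. \qed

\section{Proof of the upper bounds}\label{sec:upper}

We first reduce the problem to a single cycle. For a cycle $\gamma$ let
$1_\gamma$ be the flux that equals one on its steps $(x_{i-1},x_i)$ and zero
elsewhere. Given also numbers $F_1,\dots,F_n>0$, with $n\ge3$, the associated
\emph{ring flux} is
\begin{equation}\label{eq:ringflux}
 q_\gamma(x_{i-1},x_i)=\frac1{1-e^{-F_i}},\qquad
 q_\gamma(x_i,x_{i-1})=\frac1{e^{F_i}-1}.
\end{equation}
It carries unit net current through each of its bonds, so it is balanced. Its
affinity is $\sum_iF_i$.

\begin{lemma}\label{lem:dec}
The stationary flux $q$ is a finite positive combination of fluxes $1_\gamma$
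of cycles of the process. If $\caA<\infty$, then also
$q=q_0+\sum_\gamma w_\gamma q_\gamma$, where $q_0\ge0$ is symmetric,
$w_\gamma>0$, and the $q_\gamma$ are ring fluxes of affinity at most $\caA$.
\end{lemma}

\begin{proof}
In a nonzero balanced flux, every state that can be entered can be left, so the
support contains a cycle $\gamma$. Subtract the largest multiple of $1_\gamma$
that keeps the flux nonnegative. The result is balanced and has smaller
support. Iteration proves the first claim, for any balanced flux.

Apply this to the balanced flux $J(x,y)=\max\{q(x,y)-q(y,x),0\}$ and write
$J=\sum w_\gamma1_\gamma$. These cycles have length at least three, and along
them $F_i=F(x_{i-1},x_i)>0$. The factors $\rho$ cancel around a cycle, so
$\sum_iF_i=A_\gamma\le\caA$. Where $J(x,y)>0$ we have
\[
 q(x,y)=\frac{J(x,y)}{1-e^{-F(x,y)}},\qquad
 q(y,x)=\frac{J(x,y)}{e^{F(x,y)}-1}.
\]
Hence $q=\sum w_\gamma q_\gamma$ on the bonds that carry a current. Let $q_0$ be
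the restriction of $q$ to the other bonds.
\end{proof}

The next lemma is the parabolic bound of \cite{GHPE} in dual form. Let
$M(P,Q)=(P-Q)/\log(P/Q)$ denote the logarithmic mean, with $M(P,P)=P$.

\begin{lemma}\label{lem:par}
For $P,Q>0$ and real $\lambda,c$,
\[
 P(1-e^\lambda)+Q(1-e^{-\lambda})+c\lambda\le\frac{(P-Q-c)^2}{4M(P,Q)} .
\]
\end{lemma}

\begin{proof}
Write $P=ae^b$ and $Q=ae^{-b}$, so that $P-Q=2a\sinh b$ and
$M=a\sinh(b)/b$. The function $z\mapsto\cosh\sqrt z$ has a power series with
positive coefficients and is therefore convex on $[0,\infty)$. Its tangent at
$b^2$ gives
\[
 \cosh(b+\lambda)-\cosh b\ge\frac{\sinh b}{2b}\,(2b\lambda+\lambda^2).
\]
The left-hand side in the lemma equals
$2a[\cosh b-\cosh(b+\lambda)]+c\lambda$, so it is at most
$-(P-Q-c)\lambda-M\lambda^2$. Now maximize over $\lambda$.
\end{proof}

The main step is to pass from a ring flux to the diffusion of
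Section~\ref{sec:ring}. From here on $f_i=f(x_i)$, $g_i=\sqrt{f_i}$ and
$m_i=g_{i-1}g_i$.

\begin{lemma}\label{lem:ring}
For a ring flux of affinity $A$ and any $f>0$,
\[
 I[q_\gamma,f]\le\Bigl(1+\frac{A^2}{4\pi^2}\Bigr)
 \min\Bigl\{\frac14\Sigma[q_\gamma,f],\ D[q_\gamma,f]\Bigr\}.
\]
\end{lemma}

\begin{proof}
Cut a circle of length $A$ into consecutive arcs of lengths $F_1,\dots,F_n$. On
the $i$th arc use the coordinate $s\in[0,F_i]$. We extend $f$ to the circle in
two different ways.

\smallskip\noindent\emph{Comparison with $\Sigma$.} Put
\[
 P_i=\frac{f_{i-1}}{1-e^{-F_i}},\qquad Q_i=\frac{f_i}{e^{F_i}-1},\qquad
 j_i=P_i-Q_i,\qquad M_i=M(P_i,Q_i).
\]
The increments $\lambda_i=V(x_i)-V(x_{i-1})$ add up to zero. Summing
Lemma~\ref{lem:par} over the bonds therefore gives, for every $c$,
\begin{equation}\label{eq:Ipar}
 4I[q_\gamma,f]\le\sum_i\frac{(j_i-c)^2}{M_i}.
\end{equation}
On the $i$th arc define $\hat f(s)=j_i+(f_{i-1}-j_i)e^s$. Then
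$\hat f(0)=f_{i-1}$, and $\hat f(F_i)=f_i$ because
$j_i(e^{F_i}-1)=e^{F_i}f_{i-1}-f_i$. Being monotone on each arc, $\hat f$ is
positive. It satisfies $\hat f-\hat f'=j_i$, whence
\[
 j_i\int_0^{F_i}\frac{\id s}{\hat f}=F_i-\log\frac{f_i}{f_{i-1}}
 =\log\frac{P_i}{Q_i}.
\]
So $\int_0^{F_i}\hat f^{-1}=1/M_i$; for $j_i=0$ this follows by direct
integration. The right-hand side of \eqref{eq:Ipar} is thus exactly
$\int(\hat f-\hat f'-c)^2/\hat f$. Furthermore,
\[
 \int\frac{\hat f'^2}{\hat f}
 =\sum_i\int_0^{F_i}(\hat f-j_i)\frac{\hat f'}{\hat f}
 =\sum_i\Bigl[f_i-f_{i-1}-j_i\log\frac{f_i}{f_{i-1}}\Bigr]
 =\Sigma[q_\gamma,f].
\]
The first bound now follows from \eqref{eq:ring}.

\smallskip\noindent\emph{Comparison with $D$.} Apply Lemma~\ref{lem:par} in
\eqref{eq:split}, with $P=m_i/(1-e^{-F_i})$ and $Q=m_i/(e^{F_i}-1)$. Here
$P-Q=m_i$ and $M=m_i/F_i$. For every $c$ we get
\begin{equation}\label{eq:Dpar}
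 4\bigl(I[q_\gamma,f]-D[q_\gamma,f]\bigr)\le
 \sum_iF_i\Bigl(m_i-2c+\frac{c^2}{m_i}\Bigr).
\end{equation}
This time let $\sqrt{\hat f}$ interpolate linearly between $g_{i-1}$ and $g_i$.
Then
\[
 \int_0^{F_i}\frac1{\hat f}=\frac{F_i}{m_i},\qquad
 \int_0^{F_i}\hat f=\frac{F_i}3\,(g_{i-1}^2+m_i+g_i^2)\ge F_im_i ,
\]
so the right-hand side of \eqref{eq:Dpar} is at most
$\int(\hat f-c)^2/\hat f$. Since $\coth z\ge1/z$ for $z>0$,
\[
 \int\frac{\hat f'^2}{\hat f}=\sum_i\frac4{F_i}(g_i-g_{i-1})^2
 \le2\sum_i\coth\frac{F_i}2\,(g_i-g_{i-1})^2=4D[q_\gamma,f].
\]
The second bound now follows from \eqref{eq:EHL}.
\end{proof}

For the bound in terms of $\ell$ we need a discrete counterpart of
Proposition~\ref{prop:ring}.

\begin{lemma}\label{lem:dir}
For a cycle of length $n$ and any $f>0$,
\[
 \bigl(1-\cos\tfrac\pi n\bigr)\,I[1_\gamma,f]\le D[1_\gamma,f].
\]
\end{lemma}

\begin{proof}
Let $G=(\prod f_i)^{1/n}=(\prod m_i)^{1/n}$ and $\kappa=\cos(\pi/n)$. By the
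inequality of arithmetic and geometric means and its equality case,
\begin{equation}\label{eq:dirI}
 I[1_\gamma,f]=\sum_if_i-nG,\qquad\text{while}\qquad
 D[1_\gamma,f]=\sum_if_i-\sum_im_i .
\end{equation}
We must therefore show that $\sum m_i\le\kappa\sum f_i+(1-\kappa)nG$.

Set $\theta_i=2\arcsin(t/\sqrt{m_i})$. As $t$ increases from $0$ to
$\min_i\sqrt{m_i}$, the sum $\sum\theta_i$ increases from $0$ to at least $\pi$.
Fix $t$ such that it equals $\pi$. The numbers
$z_i=g_ie^{\iu(\theta_1+\dots+\theta_i)}$ satisfy $z_n=-z_0$. The shift on such
antiperiodic sequences is unitary, with eigenvalues $e^{\iu(2r+1)\pi/n}$,
$r\in\mathbb Z$. Their real parts are at most $\kappa$, so
\[
 \sum_im_i-2nt^2=\sum_im_i\cos\theta_i
 =\sum_i\operatorname{Re}\bar z_{i-1}z_i\le\kappa\sum_if_i .
\]
The function $y\mapsto\arcsin e^y$ is convex for $y\le0$. Jensen's inequality
gives $\arcsin(t/\sqrt G)\le\pi/2n$, that is, $2t^2\le(1-\kappa)G$.
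\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:D}
and~\ref{thm:main}]
Let $\mu>0$. With the second decomposition of Lemma~\ref{lem:dec},
\[
 I[q,f]\le I[q_0,f]+\sum_\gamma w_\gamma I[q_\gamma,f].
\]
Use \eqref{eq:sym} for the first term and Lemma~\ref{lem:ring} for the others.
Since $\Sigma$ and $D$ are nonnegative and additive in the flux, both bounds
involving $\caA$ follow. The bound involving $\ell$ follows in the same way from
the first decomposition and Lemma~\ref{lem:dir}.

If $\mu$ has zeros, apply Theorem~\ref{thm:D} to $(1-t)\mu+t\rho$ and let
$t\downarrow0$. Here $D$ is continuous, and $I$ is continuous along the segment
because it is finite, convex and lower semicontinuous.
\end{proof}

\section{Optimality of the constants}\label{sec:opt}

The four examples below prove Proposition~\ref{prop:opt} and the last two
claims of Theorem~\ref{thm:D}.

\subsection{The homogeneous ring}
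On $\mathbb Z/n\mathbb Z$, $n\ge3$, take $k(x,x\pm1)=k_\pm=e^{\pm\caA/2n}$. The
largest affinity is $\caA$ and $\rho$ is uniform. With $\theta=2\pi/n$ we have
$Le^{\iu\theta x}=(-a+\iu b)e^{\iu\theta x}$, where
\[
 a=(k_++k_-)(1-\cos\theta),\qquad b=(k_+-k_-)\sin\theta .
\]
For $f(x)=1+\eta\cos\theta x$, both $\sx$ and $4D$ equal
$a\eta^2/2+O(\eta^3)$. Insert $u=e^{\eta\psi}$ in \eqref{eq:DV}, with
$\psi(x)=\frac12(\cos\theta x-\frac ba\sin\theta x)$. This gives
\[
 I\ge\eta^2\bigl[-\langle\cos\theta x\,L\psi\rangle_\rho
 +\langle\psi L\psi\rangle_\rho\bigr]+O(\eta^3)
 =\eta^2\,\frac{a^2+b^2}{8a}+O(\eta^3).
\]
As $\eta\to0$, the lower limits of $4I/\sx$ and of $I/D$ are therefore at least
\[
 1+\frac{b^2}{a^2}=1+\tanh^2\frac{\caA}{2n}\,\cot^2\frac\pi n ,
\]
which tends to $1+\caA^2/4\pi^2$ as $n\to\infty$.

\subsection{The one-way ring}
Take $k(x,x+1)=1$ on $\mathbb Z/\ell\mathbb Z$, all other rates zero, and
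$\sqrt{f(x)}\propto\sin(\pi x/\ell)$ for $0\le x<\ell$. Formula \eqref{eq:dirI}
extends to this $f$ by the limit used above, with $G=0$. Also
$\sum m_i=\cos(\pi/\ell)\sum f_i$. Hence $D=(1-\cos(\pi/\ell))\,I$. For
$\ell\ge3$ this ratio $I/D$ exceeds the value $1/\sin^2(\pi/\ell)$ that
infinitesimal fluctuations can reach, so the Hessian at $\rho$ does not
determine the optimal constant.

\subsection{Two states}
Here $q$ is symmetric and $I=D$, so that
\begin{equation}\label{eq:two}
 \frac{\sx}{4I}=\frac{(f_1-f_2)\log(f_1/f_2)}{4(\sqrt{f_1}-\sqrt{f_2})^2}
 =\frac\delta4\coth\frac\delta4 .
\end{equation}
With Theorem~\ref{thm:main} this proves the two-sided bound on
$\Gamma(\delta)$.

\subsection{Four states}
It remains to show that $\Gamma(\delta)\ge1+\delta^2/16-o(\delta^2)$. For small
$\delta$ put $t=\delta^{3/2}$ and $R=2/t$, and take
\begin{gather*}
 q(1,2)=q(3,4)=R+1,\qquad q(2,1)=q(4,3)=R,\qquad q(2,3)=q(4,1)=1,\\
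 \log f=\bigl(-\tfrac\delta2,\ -\tfrac\delta2+t,\ \tfrac\delta2-t,\
 \tfrac\delta2\bigr).
\end{gather*}
This $q$ is balanced, so it is the stationary flux of the rates $4q$. By
homogeneity we need not normalize $f$.

For a pair $(x,y)$ write $m=\sqrt{f(x)f(y)}$ and $\tau=\log[f(y)/f(x)]$. Using
balance,
\begin{equation}\label{eq:bond}
 \Sigma=\sum q\,m\bigl(2\sinh\tfrac\tau2-\tau e^{-\tau/2}\bigr),\qquad
 4D=\sum q\,m\bigl(4\cosh\tfrac\tau2-4\bigr).
\end{equation}
The two brackets are $\tau^2/2-\tau^3/12+O(\tau^4)$ and $\tau^2/2+O(\tau^4)$.
On the two one-way bonds $m=1$, and $\tau$ equals $\delta-2t$ and $-\delta$. On
the other two bonds $\tau=\pm t$ and $m=e^{\pm(\delta-t)/2}$; these contribute
only $O(t^3)$ to $\Sigma-4D$. Hence $4D=4t\,(1+o(1))$ and
\[
 \Sigma-4D=\frac{\delta^3-(\delta-2t)^3}{12}+O(\delta^4)
 =\frac{t\delta^2}2\,(1+o(1)).
\]
In \eqref{eq:split} add the increments $\lambda$ of $\psi$ around the cycle,
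whose sum is zero. Each one-way bond then contributes $1-e^\lambda+\lambda\le0$.
For the other two use Lemma~\ref{lem:par} with $c=1$, $P=m(R+1)$, $Q=mR$ and
$M\ge mR$. This gives
\[
 0\le4(I-D)\le\frac2R\cdot4\sinh^2\frac{\delta-t}4
 =\frac{t\delta^2}4\,(1+o(1)).
\]
So $\Sigma-4I\ge\frac14t\delta^2(1-o(1))$ while $4I=4t\,(1+o(1))$, as
required. \qed

\section{Conclusions}\label{sec:concl}

\subsection{Summary}
The probability that the occupation times up to time $T$ are close to $\mu$
decays as $\exp[-\frac T4\,r\,\sx(\mu)]$, where always
\[
 1-\frac{\delta^2}{16}\le r\le1+\frac{\caA^2}{4\pi^2},
\]
and neither coefficient can be improved. Relation \eqref{eq:MN} is the leading
order of this law.

Two constants are left undetermined. We know $\Gamma(\delta)$ asymptotically at
both ends of its range, but not exactly for intermediate $\delta$. We also do
not know the best upper constant when $\caA$ and $\ell$ are prescribed together.

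\subsection{Remarks}
\begin{enumerate}
\item \emph{Accuracy of the MinEP.} By \eqref{eq:tangent}, $\rho$ minimizes
$\sigma$ exactly when $h$ is constant. To quantify this, let $\Delta$ be the
spectral gap of the symmetrized process and $C=1+\caA^2/4\pi^2$. If
$4\Delta/C>\sigma(\rho)$, then
\[
 0\le\sigma(\rho)-\inf_\mu\sigma(\mu)\le
 \frac{\operatorname{Var}_\rho h}{4\Delta/C-\sigma(\rho)} .
\]
Indeed, write $\sqrt f=a+w$ with $\langle w\rangle_\rho=0$ and $0\le a\le1$,
and use the norm of $L^2(\rho)$. Then $\sx\ge4D/C\ge4\Delta\|w\|^2/C$. Since
$h\ge0$,
\[
 \langle h\rangle_\mu-\langle h\rangle_\rho\ge
 -2\sqrt{\operatorname{Var}_\rho h}\,\|w\|-\sigma(\rho)\|w\|^2 .
\]
Add the two estimates and minimize over $\|w\|$.

\item \emph{Large systems.} Only the cycles of one decomposition of $q$ enter
the proof. For instance, the flux of independent subsystems is a positive
combination of copies of their own fluxes. Then $\caA$ can be replaced by the
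largest affinity of one subsystem, also for correlated $\mu$.

There is also a lower bound in terms of
$\delta_1=\max|\log f(x)/f(y)|$, the maximum being over allowed transitions
only. In \eqref{eq:bond}, the contributions of one bond to $\Sigma$ and $4D$
have the ratio
\[
 \frac\tau4\coth\frac\tau4-\tanh\frac F2\cdot
 \frac{\tau\cosh(\tau/2)-2\sinh(\tau/2)}{4\cosh(\tau/2)-4}.
\]
The last fraction has modulus at most $|\tau|/4$, and $|F|\le\caA$ by the proof
of Lemma~\ref{lem:dec}. Hence
$\sx\le(1+\delta_1^2/48+\delta_1\caA/8)\,4I$.

\item \emph{New transitions.} Suppose that the perturbation in
Corollary~\ref{cor} also opens transitions with $k^0(x,y)=0$. If the rates are
smooth for $\ep$ of both signs, the new ones are $O(\ep^2)$. Close each new
transition to a cycle $\gamma$ by a path of old ones, and subtract
$q(x,y)1_\gamma$ from $q$. For small $\ep$ the remainder is a balanced flux on
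the old graph, with affinities $O(\ep)$. By Lemma~\ref{lem:dir} the subtracted
cycles contribute $O(\ep^4)$ to $I$. So $4I=\sx+O(\ep^4)$ remains true, and so
does \eqref{eq:eps} whenever $\sigma^\ep$ is finite.

\item \emph{Odd variables.} As explained in \cite{MN}, relation \eqref{eq:MN}
fails for variables that change sign under time-reversal. Theorem~\ref{thm:main}
does not refer to parity. Suppose the physical entropy production is the rate
of change of the Shannon entropy plus a mean entropy flux
$\langle\varphi\rangle_\mu$. Then it equals $\sx(\mu)+\langle h\rangle_\mu$
with $h=\varphi-L\log\rho$, and \eqref{eq:tangent} still holds. Only the linear
term changes, and it need no longer be of higher order. The affinities are
still those of Section~\ref{sec:setup}.

\item \emph{Planar diffusions.} Let
$Lu=\nabla\cdot B\nabla u+BF\cdot\nabla u$ in a smooth, bounded, simply
connected planar domain with reflecting boundary. The force $F$ and the
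positive definite matrix $B$ are smooth up to the boundary. Then the upper
bound in \eqref{eq:main} holds for smooth $f>0$, with
$\caA=\int|\operatorname{curl}F|$ and $\sx=\int\rho\,\nabla f\cdot B\nabla f/f$.

To see this, write the stationary current as
$J=B(\rho F-\nabla\rho)=\nabla^\perp\Psi$. For a trial function
$u=\sqrt fe^\psi$, integration by parts gives
\[
 -\Bigl\langle\frac{Lu}u\Bigr\rangle_\mu=\frac{\sx}4
 -\int f\,\bigl(J\cdot\nabla\psi+\rho\,\nabla\psi\cdot B\nabla\psi\bigr).
\]
The set $\{J=0\}$ can only lower this expression. By Sard's theorem almost every
level set of $\Psi$ is a finite union of simple closed curves. Parametrize them
by $\dot x=J/w$, where $w=J\cdot B^{-1}J/\rho$. Their periods are
$\oint F\cdot\id l\le\caA$, and $w\,\id x=\id s\,\id\Psi$ by the coarea formula.
The Cauchy--Schwarz inequality gives
$\rho\,\nabla\psi\cdot B\nabla\psi\ge w\dot\psi^2$, and likewise for $f$. On
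each curve $\oint\dot\psi=0$, so \eqref{eq:EHL} yields
\[
 -\oint f(\dot\psi+\dot\psi^2)\le\frac14\oint\frac{(f-c)^2}f
 \le\frac{\caA^2}{16\pi^2}\oint\frac{\dot f^2}f .
\]
Integration over $\Psi$ proves the claim.
\end{enumerate}

\end{document}
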